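\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\dd}{\mathsf d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[First hitting times of diffusions with rough coefficients]{On the first hitting times of one-dimensional diffusions with rough coefficients: optimal conditions for densities and Gaussian bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the first hitting time of a level by a one-dimensional uniformly elliptic diffusion with time-dependent coefficients, and the process killed at that time. The drift is bounded and measurable. The diffusion coefficient may be discontinuous in both variables: we only prescribe a modulus $\omega$ for the mixed differences of its logarithm. Both laws have densities if $\int_0^1\omega(r)^2dr/r<\infty$. If $\int_0^1\omega(r)dr/r<\infty$, the densities satisfy two-sided Gaussian bounds and gradient bounds up to the boundary, and admit a parametrix expansion. For every modulus violating either condition we construct a counterexample. When no modulus is prescribed, the laws of hitting times are, locally and up to bounded factors, exactly the doubling measures.
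\end{abstract}

\maketitle

\section{Introduction}

Our object of study is the scalar stochastic differential equation
\begin{equation}\label{sde}
X_t=x+\int_s^t b(v,X_v)\,dv+\int_s^t\sigma(v,X_v)\,dB_v,\qquad t\ge s,\ x>0,
\end{equation}
where $B$ is a Brownian motion, $b$ is bounded, and $a=\sigma^2$ is bounded away from zero and infinity. Let
\[
\tau=\inf\{t\ge s: X_t\le 0\}.
\]
An upper threshold $L$ is brought to this form by considering $L-X$. The law of $(\tau\wedge t,X_{\tau\wedge t})$ is determined by the two measures $\P(\tau\in dv)$ and $\P(X_t\in dz,\tau>t)$. We ask how much regularity of $a$ is needed for them to have densities, and for these densities to obey Gaussian bounds.

For time-homogeneous coefficients with $a$ H\"older continuous, Frikha, Kohatsu-Higa and Li \cite[Theorems 4.2, 4.3 and 4.5]{FKHL} constructed both densities as parametrix series. They obtained Gaussian upper bounds for the densities and for their derivatives in the starting point. In the time-homogeneous case, existence and bounds can also be reached through classical diffusion theory \cite{IM} and Aronson's estimates \cite{Aro}, so the real obstacle is the joint dependence on time and space. For time-dependent coefficients which are Dini continuous, two-sided estimates of Green functions are studied in \cite{Cho}. For the process without killing, the weakest hypothesis we know for two-sided Gaussian bounds is Dini mean oscillation in space. This is due to Dong, Escauriaza and Kim \cite{DEK}, building on \cite{Esc}; see also Kim, Lee and Sakellaris \cite{KLS}.

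Continuity alone is not enough. Without killing, the transition density may be unbounded (Il'in \cite{Ili}; see also Kr\"oger \cite{Kro} on the role of the Dini condition). The transition probability may even be singular (Fabes and Kenig \cite{FK}, Safonov \cite{Saf}, Kaufman and Wu \cite{KW}). A square Dini threshold for absolute continuity is known for quasisymmetric maps \cite{Car}, for elliptic operators in divergence form \cite{CFK,FJK}, and for the heat equation with a moving boundary \cite{LS,BEFS}. We are not aware of such a result for the hitting time of \eqref{sde}.

We do not require $a$ to be continuous in either variable. Call $\omega$ a \emph{modulus} if it is nonnegative, nondecreasing and concave with $\omega(0+)=0$, and consider the condition
\begin{equation}\label{M}
\Big|\log\frac{a(v,y)\,a(t,z)}{a(v,z)\,a(t,y)}\Big|\le\omega\big(|t-v|^{1/2}\vee|y-z|\big),\qquad v,t\in\R,\quad y,z\ge0.
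\end{equation}
It holds with $\omega=0$ for every measurable product $\alpha(v)\beta(y)$. Up to a constant factor in $\omega$, it holds if $a$ has modulus $\omega$ in space and is measurable in time, and also if $a$ has modulus $\omega(\sqrt{\cdot}\,)$ in time and is measurable in space. For this class the two questions have complete answers.
\begin{enumerate}
\item If $\int_0^1\omega(r)dr/r<\infty$, both densities satisfy two-sided Gaussian bounds with the exact boundary decay, as well as gradient bounds, and they are sums of parametrix series (Theorem \ref{gauss} and Corollary \ref{series}). The bounds hold under an averaged hypothesis which also contains Dini mean oscillation in space, or in time.
\item If $\int_0^1\omega(r)^2dr/r<\infty$, both laws are equivalent to Lebesgue measure (Corollary \ref{accor}). A pointwise averaged hypothesis suffices (Theorem \ref{ac}).
\item Each conclusion fails for \emph{every} modulus whose integral diverges, even if $b=0$ and $a$ itself has modulus $\omega$ (Theorem \ref{sharp}). For $\omega(r)\asymp|\log r|^{-p}$, densities are thus guaranteed exactly when $p>1/2$, and Gaussian bounds exactly when $p>1$.
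\item If $a$ is only measurable, the possible laws of $\tau$ are, locally and up to bounded factors, exactly the doubling measures (Theorem \ref{doubling}).
\end{enumerate}

As in \cite{FKHL}, we expand around a proxy process attached to the terminal point $(t,z)$. Our proxy is not Gaussian. Its diffusion coefficient is a product such as $a(v,z)a(t,y)/a(t,z)$, which retains the roughness of $a$ in each variable. In dimension one its kernel still has two bounded space derivatives. The counterexamples are obtained by reading the coefficient off an explicit solution built from a given measure, an idea which goes back to \cite{BA,CFK,FK}. We do not treat the Monte Carlo representations of \cite{FKHL}.

Section 2 collects classical facts and gives the first order expansion. Section 3 is devoted to the Gaussian bounds and Section 4 to absolute continuity. Section 5 contains the counterexamples and the measurable case. Two technical arguments are deferred to the appendix.

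\section{Preliminaries}

\subsection{Notations}
The following is assumed throughout.

\medskip\noindent\textbf{Assumption (H0).} The functions $a,b$ are Borel on $\R^2$, with $\kappa^{-1}\le a\le\kappa$ and $|b|\le\kappa$.
\medskip

Let $\HH=\R\times(0,\infty)$. Starting, running and terminal points are written $Y=(s,x)$, $W=(v,y)$ and $Z=(t,z)$. We put
\[
\rho_Z(W)=|t-v|^{1/2}\vee|y-z|,\qquad Q_r(Z)=\{W\in\HH:\rho_Z(W)<r\},
\]
\[
g(\theta,y)=(2\pi\theta)^{-1/2}e^{-y^2/2\theta},\qquad \Gamma(r,z)=\frac{z}{r(z+r)}.
\]
The function $\Gamma$ decreases in $r$ and increases in $z$. We denote by $\mathcal P$ the set of products $\bar a(v,y)=\alpha(v)\beta(y)$ on $\HH$, where $\alpha,\beta$ are Borel with values in $[\kappa^{-2},\kappa^2]$. Note that $|a-\bar a|\le C|\log(a/\bar a)|$. Unless otherwise stated, the positive constants $c,C$ depend only on $\kappa$.

\subsection{Some classical results}
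In (F2)--(F5) the constants may also depend on an upper bound for $r$.

\smallskip\noindent(F1) \emph{Well-posedness and stability} \cite[Exercises 7.3.2--7.3.3]{SV}, \cite[\S2.6]{Kry}. Equation \eqref{sde} has a unique weak solution $\P_Y$, and it is strong Markov. If $(a_n,b_n)$ satisfy (H0) and converge a.e.\ to $(a,b)$, then $\P^n_Y\to\P_Y$ weakly. Since $X$ enters $(-\infty,0)$ immediately after $\tau$, the time $\tau$ is an a.s.\ continuous functional of the path. Hence the laws of $\tau$ on $(s,\infty)$, and the killed laws on $(0,\infty)$, converge vaguely.

\smallskip\noindent(F2) \emph{Krylov's estimate} \cite[\S\S2.3, 2.10]{Kry}. For $f\ge0$ vanishing outside $Q_r(Z)$,
\[
\E_Y\int_s^\infty f(v,X_v)\,dv\le Cr^2\Big(r^{-3}\iint f^2\Big)^{1/2}.
\]
It\^o's formula holds for continuous $u$ with bounded weak derivatives $\partial_vu,\partial_yu,\partial_y^2u$.

\smallskip\noindent(F3) \emph{Exponential bound and support theorem} \cite[\S I.8]{Bas}. One has $\P_Y(\sup_{[s,s+r^2]}|X-x|\ge Nr)\le Ce^{-N^2/C}$. If $f$ is Lipschitz with $f(0)=0$, then $\P_Y(\sup_{u\le1}|X_{s+r^2u}-x-rf(u)|<\eps r)$ is bounded below by a positive constant, which also depends on $\eps$ and on the Lipschitz constant.

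\smallskip\noindent(F4) \emph{Harnack inequality} \cite{KS}. In dimension $1$ or $3$, a nonnegative solution of $\partial_vu+\frac12a\Delta u+b\cdot\nabla u=0$ in $(s,s+4r^2)\times\{|y-x|<2r\}$ satisfies $u(v',y')\le Cu(v,y)$ whenever $v<s+r^2$, $s+2r^2<v'<s+3r^2$ and $|y-x|,|y'-x|<r$.

\smallskip\noindent(F5) \emph{Gradient estimate in dimension one} \cite{Kru}. There is $\gamma>0$ such that every $W^{1,2}_\infty$ solution of the same equation satisfies $r|\partial_yu|+r^{1+\gamma}[\partial_yu]_\gamma\le C\sup|u|$ on $[s,s+r^2]\times[x-r,x+r]$. Here $[\,\cdot\,]_\gamma$ is the parabolic H\"older seminorm. (This is the De Giorgi--Nash estimate for the divergence form equation solved by $\partial_yu$, followed by interpolation.)

\smallskip\noindent(F6) \emph{Smooth coefficients} \cite[\S IV.16]{LSU}. If $a,b$ are smooth with bounded derivatives, the killed process has a smooth density $p^D(Y;Z)$. It solves the backward equation in $Y$ and vanishes for $x=0$ and for $z=0$. For bounded $\theta=t-s$ it is at most $C'(1\wedge z/\sqrt\theta)g(C'\theta,x-z)$, where $C'$ depends on the derivatives of the coefficients. The density of $\tau$ is
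\begin{equation}\label{flux}
p^K(Y;t)=\tfrac12a(t,0)\lim_{z\downarrow0}p^D(Y;t,z)/z.
\end{equation}

Finally, let $0<x<l\le1/(4\kappa^2)$ and let $S$ be the exit time of $(0,l)$. It\^o's formula, applied to $X(l-X)$ and then to $X$, gives
\begin{equation}\label{exit}
\E_Y[S-s]\le2\kappa xl,\qquad \frac{x}{2l}\le\P_Y(X_S=l)\le\frac{2x}{l}.
\end{equation}

\subsection{The proxy process and the first order expansion}
Fix $\bar a=\alpha\beta\in\mathcal P$ and set $A(v,t)=\int_v^t\alpha$. Let $q_\theta(y,w)\,dw/\beta(w)$ be the transition function of the diffusion with generator $\frac12\beta\partial_y^2$ killed at $0$. Its hitting time of $0$ has density $h_\theta(y)=\frac12\partial_wq_\theta(y,0)$, and we put $h_\theta=0$ for $\theta\le0$. The proxy process is this diffusion run with the clock $A$. The next lemma is proved in the appendix.

\begin{lem}\label{proxy}
For $i\le2$, $j,k\le1$ and $y,w\ge0$,
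\begin{align}
|\partial_\theta^k\partial_y^i\partial_w^jq_\theta(y,w)|&\le C\theta^{-k-(i+j)/2}g(C\theta,y-w),\label{q1}\\
|\partial_y^iq_\theta(y,w)|&\le C\theta^{-i/2}\frac{w}{w+\sqrt\theta}\,g(C\theta,y-w).\label{q2}
\end{align}
For all $\theta,z>0$ there is $y^*\ge c\sqrt\theta$ with $|y^*-z|\le C\sqrt\theta$ and $q_\theta(y^*,z)\ge c\,\Gamma(\sqrt\theta,z)$.
\end{lem}

We treat the killed process (case D, in which only times $v\le t$ occur) and the hitting time (case K) together, with the following dictionary.
\[
\begin{array}{c|c|c}
&\text{case D}&\text{case K}\\ \hline
Z,\ \xi,\ \dd&(t,z),\ z,\ 1&(t,0),\ t,\ 2\\
\zeta&\tau\wedge t&\tau\\
\mu_Y(dw)&\P_Y(X_t\in dw,\ \tau>t)&\P_Y(\tau\in dw)\\
\nu(dw)&dw/\beta(w)&\alpha(w)\,dw\\
\bar k(W;w)&q_{A(v,t)}(y,w)&h_{A(v,w)}(y)
\end{array}
\]
Let $\Delta_r=(\xi-r^\dd,\xi+r^\dd)$. An \emph{$r$-bump} is a $C^2$ function $\phi$ vanishing outside $\Delta_r$, with $|\phi^{(i)}|\le r^{-\dd(1+i)}$ for $i\le2$. In case D we also require $r\le z/2$.

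\begin{prop}\label{first}
Let $\phi$ be an $r$-bump and $\bar u(W)=\int\bar k(W;w)\phi(w)\nu(dw)$. For $Y\in\HH$ with $s<t$,
\begin{equation}\label{duh}
\int\phi\,d\mu_Y=\bar u(Y)+\E_Y\int_s^\zeta\Big(\tfrac12(a-\bar a)\partial_y^2\bar u+b\,\partial_y\bar u\Big)(v,X_v)\,dv.
\end{equation}
Moreover, with $\varrho=\rho_Z\vee r$ and $i\le2$,
\begin{align}
|\partial_y^i\bar u|&\le C\varrho^{-\dd-i}\Big(\Big|\int\phi\,d\nu\Big|+\frac r\varrho\Big),\label{u1}\\
|\partial_y^i\bar u|&\le C\varrho^{-i}\,\Gamma(\varrho,z)\qquad\text{in case D}.\label{u2}
\end{align}
\end{prop}

\begin{proof}
We have $\partial_v\bar u+\frac12\bar a\partial_y^2\bar u=0$ a.e.\ and $|\bar u|\le r^{-\dd}$. In case D,
\[
\partial_v\bar u=-\tfrac12\alpha(v)\int q_{A(v,t)}(y,w)\phi''(w)\,dw.
\]
In case K, with $A_0=A(0,\cdot)$,
\[
\bar u(v,y)=\int_0^\infty h_\theta(y)\,\phi\big(A_0^{-1}(A_0(v)+\theta)\big)\,d\theta.
\]
In both cases $|\partial_v\bar u|\le Cr^{-\dd-2}$. The equation and interpolation then give $|\partial_y^i\bar u|\le Cr^{-\dd-i}$. This proves \eqref{u1} and \eqref{u2} where $\rho_Z\le4r$.

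The function $\bar u$ is continuous up to the boundary. In case D it equals $\phi$ for $v=t$ and vanishes for $y=0$. In case K it equals $\phi$ for $y=0$ and vanishes for $v\ge t+r^2$. So \eqref{duh} is It\^o's formula.

Now let $\rho=\rho_Z(W)\ge4r$. For $|w-\xi|\le(\rho/4)^\dd$, estimate \eqref{q1} gives
\[
|\partial_y^i\bar k|\le C\rho^{-\dd-i},\qquad|\partial_w\partial_y^i\bar k|\le C\rho^{-2\dd-i}.
\]
Subtracting the value of $\partial_y^i\bar k$ at $w=\xi$ yields \eqref{u1}, and this implies \eqref{u2} if $z\ge\rho/4$. If $z<\rho/4$, subtract instead the value at $w=0$, which is zero. This gives $|\partial_y^i\bar u|\le Cz\rho^{-2-i}$, which is \eqref{u2}.
\end{proof}

\section{Gaussian bounds under a Dini condition}

\noindent\textbf{Assumption (H1).} There is a function $\eta$ with $\eta(0+)=0$ such that, for every $Z\in\HH$ and $r\le1$, some $\bar a\in\mathcal P$ satisfies
\[
\iint_{Q_r(Z)}|\log(a/\bar a)|\,\rho_Z^{-3}\le\eta(r).
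\]

In this section $C_T$ and $c_T$ depend only on $\kappa$, $\eta$ and $T$.

\subsection{Existence of the densities and their estimates}

\begin{theorem}\label{gauss}
Assume (H0) and (H1). Then $\P_Y(\tau\in dt)=p^K(Y;t)\,dt$ on $(s,\infty)$ and $\P_Y(X_t\in dz,\tau>t)=p^D(Y;Z)\,dz$, where $p^K$ and $p^D$ are continuously differentiable in $x\in[0,\infty)$. For $0<\theta=t-s\le T$ and $x,z>0$,
\begin{gather*}
c_T\,\frac x\theta\,g(c_T\theta,x)\le p^K(Y;t)\le C_T\,\frac x\theta\,g(C_T\theta,x),\\
c_T\,g(c_T\theta,x-z)\le\frac{p^D(Y;Z)}{(1\wedge x/\sqrt\theta)(1\wedge z/\sqrt\theta)}\le C_T\,g(C_T\theta,x-z),\\
|\partial_xp^K(Y;t)|\le\frac{C_T}\theta\,g(C_T\theta,x),\qquad
|\partial_xp^D(Y;Z)|\le\frac{C_T}{\sqrt\theta}\Big(1\wedge\frac z{\sqrt\theta}\Big)g(C_T\theta,x-z).
\end{gather*}
\end{theorem}

\begin{proof}
We assume here that the coefficients are smooth with bounded derivatives. This assumption is removed in Section \ref{approx}. By \eqref{flux}, it is enough to treat $p^D$.

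Apply Proposition \ref{first} to nonnegative $r$-bumps with a fixed integral, and let $r\to0$ along a subsequence. For any $\bar a\in\mathcal P$ we obtain a number $\vartheta\in[\kappa^{-2},\kappa^2]$ such that
\begin{equation}\label{err}
|p^D(Y;Z)-\vartheta q_{A(s,t)}(x,z)|\le C\mathcal E,\qquad
\mathcal E=\E_Y\int_s^{\tau\wedge t}\Big[\frac{|a-\bar a|+\rho_Z}{\rho_Z^2}\,\Gamma(\rho_Z,z)\Big](v,X_v)\,dv.
\end{equation}

\emph{Step 1: a first upper bound.} Let $r_0\le1$, to be chosen, and set
\[
M=\sup\Big\{\frac{p^D(Y;Z)}{\Gamma(\rho_Z(Y)\wedge r_0,z)}:\ Y,Z\in\HH,\ 0<t-s\le T\Big\}.
\]
By (F6), $M$ is finite. Fix $Y,Z$, put $R=\rho_Z(Y)\wedge r_0$, and take $\bar a$ from (H1) at $(Z,r_0)$. If $\rho=\rho_Z(W)<R/2$, then $\rho_W(Y)\ge R/2$ and $y\le z+\rho$. Hence
\begin{equation}\label{near}
p^D(Y;W)\,\Gamma(\rho,z)\le M\,\Gamma(R/2,z+\rho)\,\Gamma(\rho,z)\le 4M\rho^{-1}\Gamma(R,z).
\end{equation}
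So the region $\rho_Z<R/2$ contributes at most $CM(\eta(r_0)+r_0)\Gamma(R,z)$ to $\mathcal E$. Elsewhere the integrand is at most $CR^{-2}\Gamma(R,z)$, and $(t-s)R^{-2}\le1+Tr_0^{-2}$. Also $q_{A(s,t)}(x,z)\le C\Gamma(R,z)$ by \eqref{q2}. Therefore
\[
M\le C(1+Tr_0^{-2})+C(\eta(r_0)+r_0)M.
\]
Choosing $r_0$ small gives $M\le C_T$.

\emph{Step 2: Gaussian factor and derivative.} Put $u=p^D(\cdot\,;Z)$. We claim that
\begin{equation}\label{up}
u(Y)\le C_T\,\Gamma(\sqrt\theta,z)\,e^{-(x-z)^2/C_T\theta}.
\end{equation}
For $|x-z|\le2\sqrt\theta$ this is Step 1. Otherwise stop the martingale $u(v,X_v)$ at $\tau\wedge t$ or when $|X-z|=|x-z|/2$, whichever comes first. The stopped value is $0$ in the first case and at most $C_T\Gamma(\sqrt\theta,z)$ in the second. So \eqref{up} follows from (F3).

Extend $u$ and $b$ from $\HH$ as odd functions of $y$, and $a$ as an even function. Then (F5) with $r=\sqrt\theta/4$ and \eqref{up} give the bound on $\partial_xp^D$. When $x\le\sqrt\theta$, integrating that bound from $0$ gives the upper bound on $p^D$. When $x>\sqrt\theta$, the upper bound is \eqref{up}.

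\emph{Step 3: a lower bound at one point.} Let $N\ge1$, $r_1\le r_0\wedge\sqrt T$ and $R\le r_1/N$. Take $\bar a$ from (H1) at $(Z,r_1)$. Let $y^*$ be given by Lemma \ref{proxy} for the time $A(t-R^2,t)$, and put $Y^*=(t-R^2,y^*)$. We split $\mathcal E$, for the starting point $Y^*$, into three regions. On $\rho_Z<R/2$ we use \eqref{near}. On $R/2\le\rho_Z<NR$ we use (F2) in $Q_{NR}(Z)$ and $|a-\bar a|^2\le C|a-\bar a|$. On $\rho_Z\ge NR$ we use the supremum of the integrand. This gives
\[
\mathcal E\le C\Big[M(\eta(r_1)+r_1)+N^2\big(\eta(r_1)^{1/2}+r_1\big)+N^{-2}\Big]\Gamma(R,z).
\]
Choose $N$ large and then $r_1$ small. By \eqref{err} and Lemma \ref{proxy}, $u(Y^*)\ge c\,\Gamma(R,z)$.

\emph{Step 4: the lower bound.} Use Step 3 with $R=\sqrt\theta\min(1/2,r_1/(N\sqrt T))$, and let $l=\delta\sqrt\theta$. A point $(v,y)$ with $s\le v\le s+\theta/4$ and $y\ge l$ is joined to $Y^*$, along a segment, by a chain of at most $C_{T,\delta}(1+(y-z)^2/\theta)$ Harnack cylinders contained in $\HH\cap\{v<t\}$. Hence
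\[
u(v,y)\ge c_{T,\delta}\,\Gamma(\sqrt\theta,z)\,e^{-C_{T,\delta}(y-z)^2/\theta}.
\]
This settles the case $x\ge l$. If $x<l$ and $\delta=\delta(\kappa,T)$ is small, \eqref{exit} gives
\[
\P_Y(X_S=l,\ S\le s+\theta/4)\ge\frac x{2l}-\frac{8\kappa xl}\theta\ge\frac x{4l},
\]
and we conclude by optional stopping at $S\wedge(s+\theta/4)$.
\end{proof}

\subsection{Applications}

\begin{prop}
Assumption (H1) holds if \eqref{M} holds with $\int_0^1\omega(r)dr/r<\infty$. It also holds if $a$ has Dini mean oscillation in space, or in time.
\end{prop}

\begin{proof}
In the first case take $\bar a(v,y)=a(v,z)a(t,y)/a(t,z)$ and $\eta(r)=12\int_0^r\omega(u)du/u$.

For the second, let $a_r(v)$ be the mean of $a(v,\cdot)$ over $(z-r,z+r)$, and $o_r(v)$ the mean of $|a(v,\cdot)-a_r(v)|$ over that interval. Dini mean oscillation in space means that $\omega_*(r)=\sup_{t,z}r^{-2}\int_{|v-t|<r^2}o_r(v)dv$ satisfies $\int_0^1\omega_*(r)dr/r<\infty$. Put $r_k=2^{-k}r$, $\beta=1$, and $\alpha(v)=a_{r_k}(v)$ for $r_{k+1}^2\le|v-t|<r_k^2$. For such $v$ and $j\le k$, the mean of $|a(v,\cdot)-\alpha(v)|$ over $(z-r_j,z+r_j)$ is at most $3\sum_{i=j}^ko_{r_i}(v)$. Therefore
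\[
r_j^{-3}\iint_{Q_{r_j}(Z)}|a-\alpha|\le C\sum_{i\ge j}4^{j-i}\omega_*(r_i).
\]
Sum over $j$ and use $\omega_*(u)\le C\omega_*(u')$ for $u\le u'\le2u$. This gives (H1) with $\eta(r)=C\int_0^{2r}\omega_*(u)du/u$. For oscillation in time, exchange the two variables; the factor $4^{j-i}$ becomes $2^{j-i}$.
\end{proof}

We now turn to the series. Under \eqref{M}, attach to $Z$ the proxy $\alpha=a(\cdot,z)/a(t,z)$, $\beta=a(t,\cdot)$. If $a$ has modulus $\omega$ in space, one may use the Gaussian proxy $\alpha=a(\cdot,z)$, $\beta=1$ instead. With $z=0$ in case K, define
\[
\bar p^D(W;Z)=\frac{q_{A(v,t)}(y,z)}{\beta(z)},\qquad\bar p^K(W;t)=\alpha(t)h_{A(v,t)}(y),\qquad
H^\bullet=\tfrac12(a-\bar a)\partial_y^2\bar p^\bullet+b\,\partial_y\bar p^\bullet,
\]
and write $(F\otimes G)(Y;\cdot)=\int_s^t\int_0^\infty F(Y;W)G(W;\cdot)\,dy\,dv$.

\begin{corol}\label{series}
Assume (H0) and \eqref{M} with $\int_0^1\omega(r)dr/r<\infty$. For a.e.\ $z$, respectively a.e.\ $t$,
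\[
p^D=\sum_{n\ge0}\bar p^D\otimes(H^D)^{\otimes n},\qquad
p^K=\bar p^K+\sum_{n\ge0}\bar p^D\otimes(H^D)^{\otimes n}\otimes H^K.
\]
Both series converge absolutely, and uniformly for $t-s$ in compact subsets of $(0,\infty)$.
\end{corol}

\begin{proof}
Let $r\to0$ in \eqref{duh} at a common Lebesgue point of the densities of $\mu_Y$ and $\nu$. Up to a constant factor, $\nu$ does not depend on that point. By Theorem \ref{gauss}, \eqref{u1} and \eqref{u2}, the integrand multiplied by $p^D(Y;W)$ is dominated near $Z$ by a multiple of $(\omega(\rho_Z)+\rho_Z)\rho_Z^{-3}$. Away from $Z$ the integrand is bounded. Hence $p^\bullet=\bar p^\bullet+p^D\otimes H^\bullet$.

With $\theta=t-s$ and a large constant $C_1=C_T$, put
\[
G^D=\frac{z}{z+\sqrt\theta}\,e^{N\theta}g(C_1\theta,x-z),\qquad G^K=\theta^{-1/2}e^{N\theta}g(C_1\theta,x).
\]
Let $\Lambda=1+|y-z|/\sqrt{t-v}$. Then $\omega(\rho_Z(W))\le\Lambda\omega(\sqrt{t-v})$. Since $y\le\Lambda(z+\sqrt{t-v})$, we also have
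\[
\frac y{y+\sqrt{v-s}}\le\Lambda\,\frac{z+\sqrt{t-v}}{z+\sqrt{t-s}},\qquad z\ge0.
\]
The powers of $\Lambda$ are absorbed by the Gaussian factors in \eqref{q1} and \eqref{q2}. By the semigroup property of $g$,
\[
G^D\otimes|H^\bullet|\le C_TG^\bullet\int_0^Te^{-Nu}\,\frac{\omega(\sqrt u)+\sqrt u}u\,du\le\tfrac12G^\bullet
\]
for $N$ large. As $p^D,\bar p^D\le C_TG^D$, iteration concludes the proof.
\end{proof}

For time-homogeneous coefficients and the Gaussian proxy these are the series of \cite[Theorem 4.2]{FKHL}, which therefore converge for every Dini continuous $a$.

\section{Absolute continuity under a square Dini condition}

\noindent\textbf{Assumption (H2).} We are given $Y\in\HH$ and a Borel set $E$.
\begin{itemize}
\item In case K, $E\subset(s,\infty)$ and a function $\alpha$ is fixed.
\item In case D, $E\subset(0,\infty)$, and a time $t>s$ and a function $\beta$ are fixed.
\end{itemize}
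For each $\xi\in E$, with $Z$ the corresponding terminal point, the other factor can be chosen so that $\bar a=\alpha\beta\in\mathcal P$ and
\[
\iint_{Q_1(Z)}|\log(a/\bar a)|^2\rho_Z^{-3}<\infty.
\]

No uniformity in $\xi$ is required. In both cases the measure $\nu$ does not depend on $\xi$.

\subsection{Equivalence with Lebesgue measure}
We first introduce two probabilities which will also serve in Section 5. Let $r_k=2^{-k}$ and $Q_k=Q_{r_k}(Z)$, and put, with $z=0$ in case K,
\[
\pi_k=\P_Y\big((v,X_v)\in Q_k\text{ for some }v<\zeta\big),\qquad
\pi_k^-=\P_Y\big(\tau>t-r_k^2,\ X_{t-r_k^2}-z\in[r_k,2r_k]\big).
\]
Fix $k_0\ge0$ with $20r_{k_0}<\sqrt{t-s}$ and, in case D, $40r_{k_0}\le z$. For $k\ge k_0$, by (F3), a path which enters $Q_k$ before $\zeta$ exits in $\Delta_{2r_k}$ with conditional probability at least $c$. Thus, under (H0) alone,
\begin{equation}\label{pi}
0<\pi^-_{k+2}\le\pi_k\le C\mu_Y(\Delta_{2r_k}),\qquad k\ge k_0.
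\end{equation}

\begin{theorem}\label{ac}
Under (H0) and (H2), the restrictions to $E$ of $\mu_Y$ and of Lebesgue measure are equivalent.
\end{theorem}

\begin{proof}
Write $\mu=\mu_Y$ and $\ell_k=r_k^\dd$. Let $U_0,U_1,\dots$ be i.i.d., with a smooth density which is positive exactly on $(-4,4)$. The variable $N_k=\sum_{j\ge k}\ell_jU_j$ has density $\psi_k=\ell_k^{-1}\psi_0(\cdot/\ell_k)$, where $\psi_0$ is smooth, supported in $[-8,8]$ and positive on $[-4,4]$. Put
\[
F_k=\frac{\psi_k*\mu}{\psi_k*\nu}.
\]
In Steps 1--3 we fix $\xi\in E$ and its proxy $\bar a$, and constants $C'$ may depend on all the data. Set
\[
\Psi_k=F_k(\xi),\qquad\eps_k=r_k+\Big(r_k^{-3}\iint_{Q_k}|a-\bar a|^2\Big)^{1/2}.
\]
By (H2), $\sum\eps_k^2<\infty$. By \eqref{pi}, $\pi_k\le Cr_k^\dd\Psi_k$ for $k\ge k_0$.

\emph{Step 1: comparison of neighbouring scales.} Let $k\ge k_0$, $k'\in\{k,k+1\}$ and $|w-\xi|\le12\ell_k$. The function
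\[
\phi=\frac{\psi_{k'}(w-\cdot)}{\psi_{k'}*\nu(w)}-\frac{\psi_k(\xi-\cdot)}{\psi_k*\nu(\xi)}
\]
is a bounded multiple of a $20r_k$-bump, and $\int\phi\,d\nu=0$. By \eqref{u1}, the integrand in \eqref{duh} is at most $Cr_kr_j^{-\dd-3}(|a-\bar a|+r_j)$ on $Q_j\setminus Q_{j+1}$ for $k_0\le j<k$, and on $Q_k$ for $j=k$. The strong Markov property and (F2) give
\[
\E_Y\int_s^\zeta\big[\mathbf 1_{Q_j}(|a-\bar a|+r_j)\big](v,X_v)\,dv\le C\pi_jr_j^2\eps_j.
\]
The term $\bar u(Y)$ and the integral outside $Q_{k_0}$ are at most $C'r_k$. Hence
\begin{equation}\label{rec}
|F_{k'}(w)-\Psi_k|\le C'2^{-k}+C\sum_{j=k_0}^k2^{j-k}\eps_j\Psi_j.
\end{equation}

\emph{Step 2: the sequence $2^{k/2}\Psi_k$ is unbounded.} Fix $n\ge1$ and start the process at $(t-r_j^2,y)$, with $y-z\in[r_j,2r_j]$. Apply case D of Proposition \ref{first} at the terminal time $t-r_{j+n}^2$. As test function take a cutoff $0\le\phi\le1$, supported in $z+[r_{j+n},2r_{j+n}]$ and equal to $1$ on the middle half of this interval. Theorem \ref{gauss} applies to the proxy itself and gives $\bar u\ge c_02^{-n\dd}$ at the starting point, with $c_0=c_0(\kappa)$. Moreover $|\partial_y^i\bar u|\le Cr_{j+n}^{-i}$. Using (F2) in $Q_{j-m}$ and (F3) outside it, we bound the expectation in \eqref{duh} by
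\[
C4^n\big(4^m\eps_{j-m}+e^{-4^m/C}+r_j\big),\qquad 2\le m\le j.
\]
This is below $c_02^{-n\dd}/2$ if $m$, and then $j$, is large. By the Markov property, $\pi^-_{j+n}\ge\frac12c_02^{-n\dd}\pi_j^-$ for all large $j$. Choose $n$ with $c_0/2\ge2^{-n/4}$. Since $\Psi_k\ge cr_k^{-\dd}\pi^-_{k+2}$, we get $\Psi_k\ge2^{-k/4}/C'$ along an arithmetic progression.

\emph{Step 3: square summability.} Call $k$ a record if $2^{k/2}\Psi_k\ge2^{j/2}\Psi_j$ for $k_0\le j\le k$. By Step 2 there are infinitely many records. At a record, \eqref{rec} gives
\begin{equation}\label{osc}
\Big|\frac{F_{k'}(w)}{\Psi_k}-1\Big|\le\delta_k:=C'\Big(2^{-k/2}+\sum_{j=k_0}^k2^{(j-k)/2}\eps_j\Big),
\end{equation}
and $\sum\delta_k^2<\infty$ by Young's inequality. If $k$ is a record and $\delta_k\le1/4$, then $\Psi_{k+1}\ge\frac34\Psi_k\ge2^{-1/2}\Psi_k$, so $k+1$ is a record too. Thus \eqref{osc} holds for all large $k$.

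\emph{Step 4: conclusion.} We use the martingale argument behind the Kabanov--Liptser--Shiryaev criterion \cite[\S VII.6]{Shi}. We may assume that $E$ lies in the interior of a compact subinterval $J$ of $(s,\infty)$, respectively $(0,\infty)$. Restrict $\mu$ and $\nu$ to $J$ and normalize them. Near a point of $E$ and for large $k$, this multiplies $F_k$ by a fixed constant. Both measures have support $J$, by (F3).

Let $\Xi$ be independent of $(U_j)$, with law $\mu$ under $\mathbf P^\mu$ and law $\nu$ under $\mathbf P^\nu$. Put $\Xi_k=\Xi+N_k$ and $\mathcal F_k=\sigma(\Xi_0,\dots,\Xi_k)$. This $\sigma$-field is generated by $\Xi_k$ and by $U_0,\dots,U_{k-1}$, which are independent of $\Xi_k$. So the two measures are equivalent on $\mathcal F_k$, with $d\mathbf P^\mu/d\mathbf P^\nu=L_k:=F_k(\Xi_k)$. The variable
\[
\gamma_k=\sup_{|w-\Xi_k|\le4\ell_k}\big|\log F_{k+1}(w)-\log F_k(\Xi_k)\big|,
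\]
taken to be $\infty$ where undefined, is $\mathcal F_k$-measurable and bounds $|\log(L_{k+1}/L_k)|$. Since $|\Xi_k-\Xi|\le8\ell_k$, estimate \eqref{osc} shows that $\sum\gamma_k^2<\infty$ on $\{\Xi\in E\}$, once finitely many terms are discarded.

Under $\mathbf P^\nu$, the variables $D_k=L_{k+1}/L_k-1>-1$ are martingale differences with the predictable bound $|D_k|\le e^{\gamma_k}-1$. Hence $\sum D_k$ and $\sum D_k^2$ converge a.s.\ on $\{\Xi\in E\}$, and $L_\infty=\lim L_k>0$ there. Now $\mathbf P^\mu\ge L_\infty\mathbf P^\nu$ on $\mathcal F_\infty$, and $\Xi=\lim\Xi_k$ is $\mathcal F_\infty$-measurable. So $\nu\ll\mu$ on $E$. The same argument for $1/L_k$ under $\mathbf P^\mu$ gives $\mu\ll\nu$ on $E$.
\end{proof}

\subsection{Applications}

\begin{corol}\label{accor}
Assume (H0) and \eqref{M} with $\int_0^1\omega(r)^2dr/r<\infty$. The law of $\tau$ on $(s,\infty)$ and, for every $t>s$, the killed law on $(0,\infty)$ are equivalent to Lebesgue measure.
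\end{corol}

\begin{proof}
Take $\alpha=a(\cdot,0)$, $\beta=a(t,\cdot)/a(t,0)$ in case K, and $\beta=a(t,\cdot)$, $\alpha=a(\cdot,z)/a(t,z)$ in case D.
\end{proof}

For the hitting time, \eqref{M} is only used with $z=0$. For instance, $\tau$ has a density as soon as $|a(v,y)-a(v,0)|\le\omega(y)$ with $\omega$ square Dini, whatever $a$ does away from the barrier.

\section{Optimality of the assumptions}

In this section the constants may depend on all the fixed data, unless otherwise stated.

\subsection{Diffusions with a prescribed exit law}
For a periodic positive measure $\lambda$ on $\R$ and a real Schwartz function $\psi$, put
\[
M_\psi(\xi,\ell)=\frac1\ell\int\psi\Big(\frac{w-\xi}\ell\Big)\lambda(dw),\qquad \ell>0.
\]
Then
\begin{equation}\label{dM}
\ell\,\partial_\xi M_\psi=-M_{\psi'},\qquad\ell\,\partial_\ell M_\psi=-M_{(\theta\psi)'}.
\end{equation}
We use pairs of Schwartz functions $\varphi(\theta),\chi(\theta)$, and variables $(\xi,\ell)$, related as follows:
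\begin{align*}
\text{case K:}&\quad\chi=3\theta\varphi-2(\theta^2\varphi)',&&(\xi,\ell)=(v,y^2);\\
\text{case D:}&\quad\chi\text{ even},\ \varphi'=\theta\chi,&&(\xi,\ell)=(y,|t-v|^{1/2}).
\end{align*}

\begin{prop}\label{inverse}
Suppose that $M_\chi>0$ and $\kappa^{-1}\le M_\varphi/M_\chi\le\kappa$. Let $b=0$ and $a(v,y)=(M_\varphi/M_\chi)(\xi,\ell)$, with $a=\int\varphi/\int\chi$ on the line $\ell=0$. Let $Y\in\HH$, with $s<t$ in case D. On every compact subinterval $J$ of $(s,\infty)$ in case K, or of $(0,\infty)$ in case D, one has $c\lambda\le\mu_Y\le C\lambda$.
\end{prop}

\begin{proof}
Averaging in $\xi$ shows that $\int\chi$ and $\int\varphi$ are positive. Suppose first that $\lambda$ has a smooth positive density $f$. Then $M_\psi=\int\psi(\theta)f(\xi+\ell\theta)d\theta$, and $a$ is smooth with bounded derivatives. In case D this holds for $v\le t$, because $M_\varphi$ and $M_\chi$ are even in $\ell$. Let $p=2yM_\chi$ in case K and $p=M_\chi$ in case D. Integrating by parts in $\theta$, we find in the two cases
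\begin{align*}
\tfrac12\partial_y^2(ap)&=\int\varphi\,(6y\theta f'+4y^3\theta^2f'')\,d\theta=2y\int\chi f'\,d\theta=\partial_vp,\\
\tfrac12\partial_y^2(ap)&=\frac12\int\varphi f''\,d\theta=-\frac1{2\ell}\int\theta\chi f'\,d\theta=\partial_vp,
\end{align*}
where $f'$ and $f''$ are evaluated at $\xi+\ell\theta$. So $p$ solves the forward equation.

Enlarge $J$ slightly and let $\phi\ge0$ be smooth and supported in its interior. The function $u(W)=\int\phi\,d\mu_W$ is a smooth solution of the backward equation, with Gaussian decay as $y\to\infty$. Therefore
\[
\frac d{dv}\int_0^\infty pu\,dy=\tfrac12\big[ap\,\partial_yu-u\,\partial_y(ap)\big](v,0).
\]
In case K the right side equals $-f(v)\phi(v)\int\varphi$, and $u=0$ for large $v$. In case D it is nonnegative, and $pu=f\phi\int\chi$ for $v=t$. In both cases $\int_0^\infty(pu)(s-1,y)\,dy\le C\int\phi\,d\lambda$. By (F4), $u(s-1,y)\ge cu(Y)$ for $y\in[1,2]$. So $u(Y)\le C\int\phi\,d\lambda$.

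For the reverse inequality, let $\varsigma$ be smooth, compactly supported in $\{v>s\}$, and equal to $1$ near $J\times\{0\}$ (case K) or $\{t\}\times J$ (case D). In case D we take it supported in $\{y>0\}$. The same computation with $\varsigma p$ in place of $p$ gives
\[
\int\phi\,d\lambda\le C\iint u\,\big|p\,\partial_v\varsigma-\tfrac12ap\,\partial_y^2\varsigma-\partial_y(ap)\,\partial_y\varsigma\big|\le C\sup_\Sigma u.
\]
Here $\Sigma$ is the part of the support of $\nabla\varsigma$ where $y\ge0$, and where $v\le t$ in case D. We used that, by \eqref{dM}, the local $L^1$ norms of $p$ and $\partial_y(ap)$ are bounded in terms of the mass of $\lambda$ over a period.

It remains to see that $\sup_\Sigma u\le Cu(Y)$. At interior points this is (F4). In case D, near a point of $\Sigma$ with $v=t$, extend $u$ by zero to later times and apply (F4). In case K, near a point of $\Sigma$ with $y=0$, the odd extension of $u$ is a smooth solution. So $u(v,|\mathbf y|)/|\mathbf y|$ is annihilated by $\partial_v+\frac12a\Delta$ for $\mathbf y\in\R^3$, and we apply (F4) in dimension three.

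For general $\lambda$, convolve it with Gaussian kernels of vanishing variance. This convolves $M_\varphi$ and $M_\chi$ in $\xi$ and preserves the hypotheses. The constants above depend on the measure only through $\kappa$, its mass over a period and $\int_1^2p(s-1,y)dy$, so they remain bounded. The coefficients converge off the line $\ell=0$, and (F1) concludes the proof.
\end{proof}

\subsection{Necessity of the two Dini conditions}
Case D of the next theorem is a quantitative counterpart of the examples in \cite{Ili,FK,Saf}.

\begin{theorem}\label{sharp}
Let $\omega$ be a modulus, and consider case K, or case D with a given $t$. There is a coefficient $a$ with values in $[1/2,2]$ satisfying
\[
|a(W)-a(W')|\le\tfrac14\omega(\rho_W(W')),\qquad W,W'\in\R^2,
\]
and hence \eqref{M}, such that the following holds for $b=0$ and every starting point $Y\in\HH$ (with $s<t$ in case D).
\begin{enumerate}
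\item If $\int_0^1\omega(r)^2dr/r=\infty$, then $\mu_Y$ is singular with respect to Lebesgue measure.
\item If $\int_0^1\omega(r)dr/r=\infty$, there is no subinterval of $(s,\infty)$, respectively $(0,\infty)$, on which $\mu_Y$ is bounded above, or below, by a positive multiple of Lebesgue measure.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\omega_n=\omega(4^{-n/\dd})$ for $n\ge0$ and $\omega_{-1}=0$. For a small $\eps>0$ put $e_n=\eps(\omega_n-\omega_{n-1}/4)$. By concavity $0\le e_n\le\eps\omega_n\le1/2$, and
\begin{equation}\label{tel}
\sum_{j\le n}4^{j-n}e_j=\eps\omega_n.
\end{equation}
By Young's inequality, for $i=1,2$, the sum $\sum e_n^i$ is finite if and only if $\int_0^1\omega(r)^idr/r$ is finite. Let $\lambda$ be the Riesz product, that is, the weak limit of
\[
f_n(w)=\prod_{j=0}^n\big(1+e_j\cos(4^jw)\big).
\]
The spectrum of $\lambda-f_n$ lies in $\{|k|\ge\frac234^{n+1}\}$.

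Let $\mathcal S_0$ be the space of real Schwartz functions whose Fourier transform is supported in $[-\frac12,\frac12]$. It is stable under differentiation and under multiplication by $\theta$. Let $\psi\in\mathcal S_0$. If $\ell>1$, then $M_\psi=\int\psi$. If $4^{-n-1}<\ell\le4^{-n}$, then $M_\psi=\int\psi(\theta)f_n(\xi+\ell\theta)d\theta$, and by \eqref{tel}
\[
\Big|\log\frac{f_n(\xi+\ell\theta)}{f_n(\xi)}\Big|\le2\sum_{j\le n}e_j\min(2,4^{j-n}|\theta|)\le\min\big(2\eps\omega_n|\theta|,\ C\log(2+|\theta|)\big).
\]
Using $|e^u-1|\le|u|e^{|u|}$, we obtain
\begin{equation}\label{Mf}
M_\psi(\xi,\ell)=f_n(\xi)\Big(\int\psi+O(\eps\omega_n)\Big),
\end{equation}
with a constant depending only on $\psi$.

In case K choose $\varphi\in\mathcal S_0$ with $\int\varphi=1$ and $\int\theta\varphi=1/3$. In case D choose an even $\chi\in\mathcal S_0$ with $\int\chi=1$ and $\int\theta^2\chi=-1$. In both cases $\varphi$ and $\chi$ belong to $\mathcal S_0$ and have integral $1$. Let $a$ be as in Proposition \ref{inverse}, and let $\delta=\ell^{1/\dd}$ be the parabolic distance to the line $\ell=0$. For small $\eps$, \eqref{dM} and \eqref{Mf} give $M_\chi>0$ and
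\[
|a-1|+\delta|\partial_ya|+\delta^2|\partial_va|\le C\eps\,\omega(\delta\wedge1),
\]
with $C$ independent of $\eps$. Take two points at parabolic distance $h$. If $\delta\le2h$ at one of them, the values of $a$ differ by at most $C\eps\omega(3h)$. Otherwise they differ by at most $C\eps\omega(\delta)h/\delta$. By concavity both quantities are at most $C\eps\omega(h)$. So $a$ has the required properties for small $\eps$, and $\mu_Y$ is locally comparable to $\lambda$.

If $\sum e_n^2=\infty$, then $\lambda$ is singular by Zygmund's theorem \cite[\S V.7]{Zyg}. Suppose that $\sum e_n=\infty$. For $\xi$ in the dense set $\bigcup_m2\pi4^{-m}\mathbb Z$, we have $f_n(\xi)\to\infty$ and $f_n(\xi+2\pi/3)\to0$. Fix a nonnegative $\psi\in\mathcal S_0$ of integral $1$. For small $\eps$, \eqref{Mf} shows that $M_\psi(\cdot,4^{-n})$ has the same limits at these points. This excludes an upper or a lower bound for $\lambda$ on any interval.
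\end{proof}

\subsection{Merely measurable coefficients}
A nonzero finite measure on a compact interval is \emph{doubling} if any two adjacent subintervals of equal length have masses within a fixed ratio. Doubling of parabolic measure is due to Safonov and Yuan \cite{SY}. We include a short proof in our setting, but the new part of the next theorem is the converse.

\begin{theorem}\label{doubling}
Let $Y\in\HH$ and let $J\subset(s,\infty)$ be a compact interval. For a finite measure $\lambda$ on $J$, the following are equivalent.
\begin{enumerate}
\item The measure $\lambda$ is doubling.
\item There are coefficients satisfying (H0), for some $\kappa$, such that $c\lambda\le\P_Y(\tau\in\cdot)\le C\lambda$ on $J$.
\end{enumerate}
In (2) one may take $b=0$ and $a$ smooth in $\HH$.
\end{theorem}

\begin{proof}
Assume (1). Extend $\lambda$ by successive reflections to a periodic doubling measure on $\R$. Let $H$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $N\ge4$ put
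\[
\varphi(\theta)=\theta^{-1/2}\big(H(\theta)-H(\theta/N)\big)\ge0,\qquad\psi(\theta)=2\theta^{3/2}H'(\theta)\ge0.
\]
The associated function of case K is
\[
\chi(\theta)=-2\theta^{3/2}(\theta^{1/2}\varphi)'=N^{1/2}\psi(\theta/N)-\psi(\theta).
\]
By doubling, $\ell M_\chi(\xi,\ell)\ge(cN^{1/2}-C)\lambda([\xi,\xi+2N\ell])$, with $c,C$ independent of $N$. Fix $N$ large. Then $\ell M_\chi$ and $\ell M_\varphi$ are both comparable to $\lambda([\xi,\xi+2N\ell])$, and Proposition \ref{inverse} gives (2).

Conversely, we show that under (H0) the law $\mu_Y$ of $\tau$ is doubling on $J$. We use $\pi_k$, now for all $k\in\mathbb Z$, and $\pi^-_k$, at $Z=(t,0)$. All constants are uniform in $t\in J$, and we increase $k_0$ so that $r_{k_0}\le1/(4\kappa^2)$. By (F3) there is $N$ such that
\begin{equation}\label{chain}
\pi^-_{k_0}\ge c,\qquad\pi^-_{k+1}\ge2^{-N}\pi_k^-\quad(k\ge k_0).
\end{equation}
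Split the event defining $\pi_k$ according to the position at time $t-4r_k^2$. It lies in $[2^{-m}r_k,2^mr_k)$, or below this interval, or in $[2^jr_k,2^{j+1}r_k)$ for some $j\ge m$. We use respectively the support theorem, \eqref{exit} with $l=r_k$, and the exponential bound. For $m\ge2$ and $k\ge k_0$ this gives
\begin{equation}\label{split}
\pi_k\le C_m\pi_k^-+C2^{-m}\pi_{k-2}+C\sum_{j\ge m}e^{-4^j/C}\pi_{k-j-1}.
\end{equation}

Call $k\ge k_0$ a record if $2^{(N+1)k}\pi_k\ge2^{(N+1)j}\pi_j$ for all $j\le k$. By \eqref{pi} and \eqref{chain}, $2^{(N+1)k}\pi_k\ge c2^k$, so the first record occurs before a fixed index. At a record, the last two terms of \eqref{split} add up to at most $\pi_k/2$ if $m$ is a large constant. Then $\pi_k\le C\pi_k^-$, and so $\pi_{k+n}\ge c2^{-Nn}\pi_k$ for all $n\ge0$. In particular the next record occurs within a bounded number of steps. Comparing with the last record, we get $\pi_k\le C\pi_{k+1}$ for all large $k$.

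Since $\mu_Y(\Delta_{r_k})\le\pi_k\le C\mu_Y(\Delta_{2r_k})$, this is the doubling property for short intervals. For the others it follows from the positivity of $\mu_Y$ on intervals.
\end{proof}

The triadic Bernoulli measure with weights $(\eps,1-2\eps,\eps)$ is doubling \cite{Kah}, and its dimension tends to $0$ with $\eps$. So, on $\{\tau\in J\}$, the hitting time of a uniformly elliptic martingale diffusion can lie a.s.\ in a fixed set of arbitrarily small Hausdorff dimension.

\section{Appendix}

\subsection{Proof of Lemma \ref{proxy}}
Extend $\beta$ evenly, and let $\tilde q_\theta(y,w)$ be the symmetric heat kernel of $\frac12\beta\partial_y^2$ on $L^2(\R,dw/\beta)$. In the bi-Lipschitz variable $y'=\int_0^y\beta^{-1}$, this operator is $\frac12\partial_{y'}(\beta^{-1}\partial_{y'})$. Aronson's upper bound \cite{Aro}, and its extension to time derivatives of symmetric kernels \cite{Dav}, give
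\[
|\partial_\theta^k\tilde q_\theta(y,w)|\le C_k\theta^{-k}g(C\theta,y-w),\qquad k\ge0.
\]
Second derivatives are controlled by the equations $\partial_y^2\tilde q=2\partial_\theta\tilde q/\beta(y)$ and $\partial_w^2\tilde q=2\partial_\theta\tilde q/\beta(w)$. For first derivatives we use, in each variable in turn, the inequality $|f'|\le2l^{-1}\sup|f|+l\sup|f''|$ on an interval of length $l=\sqrt\theta$. This proves \eqref{q1} for $\tilde q$, and then for $q_\theta(y,w)=\tilde q_\theta(y,w)-\tilde q_\theta(y,-w)$. Since $q_\theta(y,0)=0$, integrating in $w$ when $w\le\sqrt\theta$ gives \eqref{q2}.

For the last assertion we may take $\theta=1$, by scaling. The stopped process is a martingale and $q$ is symmetric, so
\[
\int_0^\infty y\,q_1(y,z)\,\frac{dy}{\beta(y)}=z.
\]
By \eqref{q2} and $y\le(1+z)(1+|y-z|)$, the regions $y<1/N$ and $|y-z|>N$ contribute at most $z/2$ if $N=N(\kappa)$ is large. On the remaining set, $\int y\,dy/\beta\le C(1+z)$. So $q_1(y^*,z)\ge cz/(1+z)$ at some point $y^*$ of that set. \qed

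\subsection{End of the proof of Theorem \ref{gauss}}\label{approx}
Let $(m_n)$ be a smooth approximate identity with compact supports in $\HH$. Put
\[
\log a_n=\int\log a(\cdot+W)\,m_n(W)\,dW,\qquad b_n=\int b(\cdot+W)\,m_n(W)\,dW.
\]
These coefficients are smooth with bounded derivatives, satisfy (H0), and converge a.e.\ to $(a,b)$.

They also satisfy (H1) with the same $\eta$. Indeed, fix $Z$ and $r$, and consider the set of $f\in L^2(Q_r(Z))$ such that $\iint_{Q_r(Z)}|f-\log\bar a|\rho_Z^{-3}\le\eta(r)$ for some $\bar a\in\mathcal P$. This set is convex and closed, because $\{\log\bar a:\bar a\in\mathcal P\}$ is convex and weakly compact, and the integral is weakly lower semicontinuous. It contains $\log a(\cdot+W)$ for every $W\in\HH$, since $Q_r(Z)+W\subset Q_r(Z+W)$. So it contains $\log a_n$.

The densities $p_n^D,p_n^K$ therefore satisfy the estimates of the theorem uniformly in $n$. By (F5), they and their $x$-derivatives are locally equicontinuous in $Y$ on $\{s<t,\ x\ge0\}$, locally uniformly in the terminal point. By (F1), the two-sided bounds pass to $\mu_Y$, which is thus absolutely continuous.

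It remains to choose good versions of the densities. Fix a continuous probability density $\phi$ with compact support and put
\[
u_k(Y;\xi)=k\int\phi(k(w-\xi))\,\mu_Y(dw).
\]
By (F1), these functions inherit the equicontinuity, and the bounds averaged in $w$. Consider the Borel set of terminal points at which $u_k(Y;\xi)$ converges for every rational $Y$ with $s<t$. By Lebesgue's theorem it contains almost every $\xi$, and in case D this is so for each $t$. At such a point, $u_k$ and $\partial_xu_k$ converge locally uniformly in $Y$. The limit satisfies all the estimates and is a version of the density of $\mu_Y$ for every $Y$. At the remaining terminal points, define $p^D$ and $p^K$ to be the Brownian kernels. \qed

\end{document}
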